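\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\Bun}{\mathfrak{Bun}}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\Mc}{\overline{\mathcal M}{}^{c}}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\vir}{\mathrm{vir}}
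\newcommand{\main}{\mathrm{main}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ord}{ord}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\title[The toric contraction morphism]{The contraction from maps to toric quasimaps is surjective and virtually birational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective toric variety. Cobos Rabano defined a contraction morphism from a closed substack of the moduli space of stable maps to $X$ to the moduli space of quasimaps, and proved that it is surjective when $X$ is Fano. We prove that it is surjective for every $X$ and independent of the embedding used to define it. In every genus, we construct a canonical virtual class on its domain which pushes forward to the quasimap virtual class. We then compare this class with the Gromov--Witten virtual class, and determine when the contraction kills their difference.
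\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Results}

Let $X$ be a smooth projective toric variety over $\bbC$. Fix $g,n$ with $2g-2+n\geq 0$ and a curve class $\beta\neq0$. We write $\M=\M_{g,n}(X,\beta)$ and $\cQ=\cQ_{g,n}(X,\beta)$ for the moduli stacks of stable maps and of stable toric quasimaps. In general, contracting rational tails does not define a morphism $\M\to\cQ$. Cobos Rabano \cite{CR} chooses a closed embedding $\iota$ of $X$ in a product $\bbP$ of projective spaces which is \emph{epic}, meaning that $\iota^*$ is surjective on Picard groups, and forms the Cartesian square
\[
\begin{tikzcd}
\Mc \arrow[r,"j"]\arrow[d,"c_X"'] & \M\arrow[d,"c"]\\
\cQ\arrow[r,"\bar\iota"] & \cQ_\bbP .
\end{tikzcd}
\]
Here $\cQ_\bbP=\cQ_{g,n}(\bbP,\iota_*\beta)$, the morphism $\bar\iota$ is induced by $\iota$, and $c$ composes a map with $\iota$ and replaces its rational tails by basepoints. He shows that $j$ is a closed embedding and that the \emph{contraction morphism} $c_X$ is surjective if $X$ is Fano \cite[Construction 1, Theorem 2]{CR}. Our first result removes the Fano hypothesis.

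\begin{maintheorem}[Theorems \ref{thm:modular} and \ref{thm:surj}]\label{main:surj}
For every smooth projective toric variety $X$, the morphism $c_X\colon\Mc\to\cQ$ is surjective. The closed substack $\Mc\subseteq\M$ and the morphism $c_X$ do not depend on $\iota$.
\end{maintheorem}

The purpose of $c_X$ is to compare virtual classes, but its definition does not provide one on $\Mc$. Our main result constructs such a class and shows that $c_X$ is virtually birational. We denote by $\bbR\cQ$ the usual derived enhancement of $\cQ$. Chow groups have rational coefficients.

\begin{maintheorem}[Theorems \ref{thm:local} and \ref{thm:push}]\label{main:vir}
For every smooth projective toric variety $X$ there are a proper quasi-smooth derived Deligne--Mumford stack $\Mt$, a projective morphism $p$ from its truncation to $\Mc$, and a morphism $\tilde c\colon\Mt\to\bbR\cQ$ lifting $c_X\circ p$, with the following properties.
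\begin{enumerate}
\item The morphism $p$ is an isomorphism over the maps without rational tails.
\item Smooth locally on $\bbR\cQ$, the morphism $\tilde c$ is a derived base change of a proper birational morphism from a smooth Deligne--Mumford stack to a smooth variety. In particular it has connected fibres, and $R\tilde c_*\cO_{\Mt}=\cO_{\bbR\cQ}$.
\item The class $[\Mc]^\vir:=p_*[\Mt]^\vir$ is independent of all choices, and
\[
c_{X*}[\Mc]^\vir=[\cQ]^\vir\quad\text{in }A_*(\cQ).
\]
\end{enumerate}
\end{maintheorem}

The contraction does not alter a curve near its markings. Hence every descendant quasimap invariant of every $X$ is an integral over the class $j_*[\Mc]^\vir$ on the space of stable maps. Our last result compares this class with $[\M]^\vir$. For a curve class $\gamma$, let $\nu(\gamma)$ be the set of rays $\rho$ with $\gamma\cdot D_\rho<0$, and consider the condition
\begin{equation}\label{eq:star}
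-K_X\cdot\gamma+|\nu(\gamma)|\geq 2\quad\text{for every effective }\gamma\neq0. \tag{$*$}
\end{equation}
It holds if $X$ is Fano.

\begin{maintheorem}[Proposition \ref{prop:decomp} and Theorem \ref{thm:compare}]\label{main:compare}
For every smooth projective toric variety $X$,
\[
[\M]^\vir=j_*[\Mc]^\vir+\Delta,
\]
where $\Delta$ is supported on the maps $f$ having a rational tail $T$ with $H^1(T,f^*T_X)\neq0$. We have $c_*\Delta=0$ in $A_*(\cQ_\bbP)$ for all $g,n,\beta$ if and only if $X$ satisfies \eqref{eq:star}.
\end{maintheorem}

Two natural strengthenings are false. One cannot expect $\Delta=0$ for Fano targets: for the blow-up of $\bbP^2$ at a point, $[\M]^\vir$ need not be the push-forward of any class on $\Mc$ (Example \ref{ex:F1}). Nor can $\Mt$ be replaced by a derived enhancement of $\Mc$ in Theorem \ref{main:vir}(2), because $c_X$ can have disconnected fibres (Example \ref{ex:disconnected}).

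\subsection{Context}

Stable toric quasimaps were introduced in \cite{CK10}. For projective space, the contraction is defined on all of $\M$ \cite{PR,MOP}; see \cite{Toda,Ste} for other stability conditions. It preserves virtual classes by \cite{MOP}. Manolache reproved this with virtual push-forwards \cite{Man-push}, and treated Grassmannians by means of a space dominating both moduli spaces \cite{Man-quot}. Kern, Mann, Manolache and Picciotto \cite{KMMP} proved the identity of derived structure sheaves for projective space, and raised the case of a general toric variety.

The closest earlier work is \cite{CR}. Surjectivity is proved there by grafting rational curves one at a time, for Fano varieties and under a related numerical condition \cite[Remark 6.3.3]{CR}. Independence of $\iota$ is shown on closed points. The statement for families, and a geometric comparison of virtual classes and derived structures, are left for future work \cite[Sections 1.2 and 5.1]{CR}. Our proof of surjectivity is different: we deform the basepoints away and take a stable limit.

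After push-forward to quasimaps to a single projective space, $[\M]^\vir$ and $[\cQ]^\vir$ are related by the wall-crossing formula. This was proved by localisation, for semi-positive toric varieties in \cite{CK17} and in general by Zhou \cite{Zhou}. In particular the equality of Gromov--Witten and quasimap invariants under \eqref{eq:star} is known, and we deduce the `only if' part of Theorem \ref{main:compare} from Zhou's formula. That formula does not relate cycles on $\M$ to cycles on $\cQ$ itself, as Theorem \ref{main:vir} does. Our proof of the `if' part is a dimension count and uses no torus action.

We borrow three ideas. Local charts obtained by allowing poles along an auxiliary divisor appear in \cite{HL,KMMP}. Splitting a virtual class into a main part and boundary parts is the basis of reduced Gromov--Witten theory \cite{HL,CMMP}; here we smooth only the rational tails. The dimension argument for push-forwards is that of \cite{Man-push}.

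\subsection{Outline of the paper}

Section \ref{sec:background} fixes notation. In Section \ref{sec:families} we describe the functor of points of $\Mc$. In Section \ref{sec:surj} we construct smooth charts for $\cQ$, prove a valuative criterion for replacing basepoints by tails, and deduce surjectivity. Section \ref{sec:virtual} contains the construction of $\Mt$ and the proof of Theorem \ref{main:vir}. Theorem \ref{main:compare} and the two examples are in Section \ref{sec:compare}.

\section{Background}\label{sec:background}

\subsection{Toric varieties}

We refer to \cite{CLS}. Let $\Sigma$ be the fan of $X$, with ray generators $u_\rho$ and boundary divisors $D_\rho$. Write $X=(\bbA^{\Sigma(1)}\setminus Z)/G$, where $G=\Hom(\Pic X,\bbC^*)$. The set $Z$ is a union of coordinate subspaces of codimension at least two. It is the common zero locus of the monomials of any given ample degree. We call a curve class \emph{effective} if it is non-negative on nef divisors. We fix an ample class $H$ such that $H+D_\rho$ is nef for every $\rho$.

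A $G$-torsor $P$ amounts to a collection of line bundles $P_D$, additive in $D\in\Pic X$. We put
\[
V=\bigoplus_{\rho}P_{D_\rho}.
\]
A section $s=(s_\rho)$ of $V$ is \emph{non-degenerate} at a point if its value there is not in $Z$. Morphisms to $X$ correspond to pairs $(P,s)$ with $s$ everywhere non-degenerate, and such pairs have no non-trivial automorphisms \cite{Cox}. The degree of $P$ on a curve is the curve class $D\mapsto\deg P_D$.

\subsection{Rational tails}\label{subsec:tails}

Let $\Bun$ be the stack of pairs $(C,P)$, where $C$ is an $n$-marked prestable curve of genus $g$ and $P$ is a $G$-torsor of degree $\beta$. It is smooth and irreducible. We denote by $\pi$ the projection of any family of curves to its base.

A \emph{subtail} of $C$ is a connected unmarked subcurve $T$ of genus zero meeting the rest of $C$ in one point $x_T$. Its degree is denoted by $\beta_T$. A \emph{(rational) tail} is a maximal subtail. The contraction $\kappa\colon C\to\hat C$ of all tails exists in families, commutes with base change, and satisfies $R\kappa_*\cO_C=\cO_{\hat C}$; see \cite{PR,KMMP}. The \emph{attaching points} $x_T$ of the tails are smooth unmarked points, and they form a closed subset of $\hat C$. Its complement $U$ is identified with an open subset of $C$. In any family $U$ is schematically dense in $\hat C$, because $\hat C$ is flat with reduced fibres.

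Locally on $\Bun$, a subtail $T$ persists along the divisor where $x_T$ remains a node. It therefore defines a Cartier divisor $[T]$ on the universal curve. The sum over all subtails
\[
\Theta_D=\sum_T(\beta_T\cdot D)[T]
\]
is globally defined and additive in $D$. The bundle $\cO([T])$ has degree $-1$ on the component of $T$ through $x_T$, degree $1$ on the other component through $x_T$, and degree $0$ elsewhere. Hence, for every component $C'$ of a tail,
\begin{equation}\label{eq:degTheta}
\deg\cO(\Theta_D)|_{C'}=-\beta_{C'}\cdot D .
\end{equation}
So $P_D(\Theta_D)$ descends to $\hat C$. We obtain a torsor $\hat P$ on $\hat C$, identified with $P$ over $U$, such that $\kappa^*\hat P_D=P_D(\Theta_D)$. We call $(\hat C,\hat P)$ the \emph{contraction} of $(C,P)$, and we put $\hat V=\bigoplus_\rho\hat P_{D_\rho}$. For arbitrary families these objects are defined by pull-back from $\Bun$.

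For a single curve, or a family with constant dual graph over a reduced base, $\hat C$ is also a subcurve of $C$, and
\begin{equation}\label{eq:hatP}
\hat P_D=P_D|_{\hat C}\Big(\sum_{T\text{ tail}}(\beta_T\cdot D)\,x_T\Big).
\end{equation}

\begin{lemma}\label{lem:length}
Let $T$ be a tail of a single curve, with $\beta_T$ effective and non-zero. Let $s$ and $\hat s$ be sections of $V$ near $T$ and of $\hat V$ near $x_T$ which agree on $U$. Then $\hat s$ is degenerate at $x_T$. If $s$ is non-degenerate at $x_T$, then the $F(\hat s)$, for $F$ a monomial of degree $H$, generate an ideal of colength $\beta_T\cdot H$ at $x_T$.
\end{lemma}

\begin{proof}
By \eqref{eq:hatP} we have $F(\hat s)=z^{\beta_T\cdot H}F(s)$ on $\hat C$, where $z$ is a local coordinate at $x_T$.
\end{proof}

\subsection{Maps and quasimaps}\label{subsec:maps}

Let $\fB^\circ\subset\Bun$ be the locus where $C$ has no tails, every component has effective degree, and the components of degree zero are stable as pointed curves. Let $\fB\subset\Bun$ be the locus where
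\begin{itemize}
\item[(a)] $(\hat C,\hat P)$ lies in $\fB^\circ$;
\item[(b)] every component of a tail has effective degree, and contains at least three nodes if its degree is zero;
\item[(c)] the tails satisfy $\sum_T\beta_T\cdot H\leq\beta\cdot H$.
\end{itemize}
These conditions are constructible and stable under generisation, so they are open. They allow finitely many dual graphs and multidegrees, so $\fB$ is of finite type. The locus without tails in $\fB$ is $\fB^\circ$. The bundle $\omega^{\log}_{\hat C}\otimes\hat P_H$ is relatively ample on $\hat C$, and $\omega_C\otimes P_H^{3}$ is $\kappa$-ample. Thus both universal curves are projective over $\fB$, and $\fB$ has affine stabilisers. On $\fB$, the divisor $\Theta_D$ is effective whenever $D$ is nef.

A stable map is a triple $(C,P,s)$ with $(C,P)\in\fB$ and $s$ everywhere non-degenerate. A stable quasimap is a triple with $(C,P)\in\fB^\circ$ and $s$ non-degenerate at the nodes, the markings and the generic points of $C$. Its \emph{basepoints} are the points where $s$ is degenerate. Both $\M$ and $\cQ$ are proper Deligne--Mumford stacks \cite{FP,CK10}.

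Let $H_1,\dots,H_l$ be the pull-backs to $X$ of the hyperplane classes of the factors of $\bbP$. They are nef, they generate $\Pic X$, and their sum is ample. The $a$-th component of $\iota$ is given by a tuple $\mathbf F_a$ of polynomials of degree $H_a$, and
\[
\bar\iota(C,P,s)=\big(C,P_{H_a},\mathbf F_a(s)\big)_a,\qquad
c(C,P,s)=\big(\hat C,\hat P_{H_a},\hat{\mathbf F}_a\big)_a .
\]
Here $\kappa^*\hat{\mathbf F}_a$ is the product of $\mathbf F_a(s)$ and the canonical section of $\cO(\Theta_{H_a})$. Thus $\hat{\mathbf F}_a$ is the unique extension of $\mathbf F_a(s)|_U$ to $\hat C$.

\subsection{Virtual classes}

For a perfect complex $F$, let $\bbV(F)$ be its derived total space, whose relative tangent complex is $F$. The derived enhancements $\bbR\M$ and $\bbR\cQ$ are open in $\bbV(R\pi_*V)$, formed over $\fB$ and $\fB^\circ$ respectively. They are quasi-smooth and induce the usual virtual classes \cite{CK10,KMMP}. Their virtual dimension is
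\[
d=\dim\fB+\chi(V).
\]

We use the Chow groups of \cite{Kresch}, with rational coefficients, for stacks of finite type with affine stabilisers. A quasi-smooth morphism $f\colon M\to N$ of Deligne--Mumford type has a virtual pull-back $f^!$, defined on the Chow groups of any stack over $N$. It is compatible with composition and base change. It commutes with flat pull-back, Chern classes, other virtual pull-backs and projective push-forward, and with proper push-forward between Deligne--Mumford stacks. If $M$ is Deligne--Mumford, and $N$ is either smooth or quasi-smooth and Deligne--Mumford, then $f^![N]^\vir=[M]^\vir$. See \cite{Man-pull,STV,Khan}.

We also use that an integral algebraic stack of finite type over $\bbC$ has a projective resolution of singularities which is an isomorphism over its smooth locus \cite{Temkin}.

\section{The contraction morphism in families}\label{sec:families}

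\subsection{The functor of points}

\begin{theorem}\label{thm:modular}
A family of stable maps $(C,P,s)$ over a scheme $S$ factors through $\Mc$ if and only if $s|_U$ extends to a section $\hat s$ of $\hat V$ on $\hat C$. The factorisation is then unique, and its image under $c_X$ is $(\hat C,\hat P,\hat s)$. In particular, $\Mc$ and $c_X$ do not depend on $\iota$.
\end{theorem}

\begin{proof}
Suppose that $\hat s$ exists. It is unique and non-degenerate on $U$, so $(\hat C,\hat P,\hat s)$ is a family of stable quasimaps. The tuples $\mathbf F_a(\hat s)$ and $\hat{\mathbf F}_a$ agree on $U$, hence everywhere. This gives an $S$-point of $\Mc$.

Conversely, let $q=(\hat C,P',s')$ be a family of stable quasimaps with an isomorphism $\phi\colon\bar\iota(q)\simeq c(C,P,s)$. A product of one entry from each $\mathbf F_a$ has ample degree, so it vanishes on $Z$. Hence a basepoint of $q$ is a basepoint of $\bar\iota(q)$, and so $q$ has no basepoints on $U$. The two morphisms $U\to X$ defined by $s$ and $s'$ agree after composition with $\iota$, so they are equal. There is therefore a unique isomorphism $\psi\colon(P',s')|_U\simeq(\hat P,s)|_U$.

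The isomorphism $P'_{H_a}|_U\simeq\hat P_{H_a}|_U$ induced by $\psi$ coincides with $\phi$, since both preserve a generating tuple of sections. It therefore extends over $\hat C$. As the $H_a$ generate $\Pic X$, the isomorphism $\psi$ extends uniquely to $P'\simeq\hat P$. Then $s'$ is the required extension, and $(q,\phi)$ is uniquely isomorphic to the point constructed above.
\end{proof}

Thus $j$ is a proper monomorphism, which shows again that it is a closed embedding. By \eqref{eq:hatP}, a single stable map lies in $\Mc$ if and only if
\begin{equation}\label{eq:order}
\ord_{x_T}(s_\rho|_{\hat C})+\beta_T\cdot D_\rho\geq0\quad\text{for all tails $T$ and all rays $\rho$}.
\end{equation}
This is the criterion of \cite[Proposition 5.2.1]{CR}.

\section{Surjectivity}\label{sec:surj}

\subsection{Charts}

A quasimap need not deform to one without basepoints. It does so if we allow poles away from the basepoints.

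\begin{construction}\label{constr:chart}
Let $q=(\hat C_0,\hat P_0,s_0)$ be a closed point of $\cQ$, with set of basepoints $B_0$. Choose a smooth morphism $S\to\fB^\circ$ from a smooth variety, with a point over $(\hat C_0,\hat P_0)$, and let $(\hat C,\hat P)$ be the family over $S$. We may assume that $\hat C$ has sections through smooth unmarked points which avoid $B_0$ and together meet every component of every fibre. Let $A$ be a multiple of their sum, so large that on each fibre $\hat V(A)$ is globally generated and has no $H^1$.

Let $Y'$ be the total space of the vector bundle $\pi_*\hat V(A)$. Let $s$ be the universal section and $y_0\in Y'$ the point given by $s_0$. The monomials of degree $H$ in $s$ cut out the locus $\mathcal Z\subset\hat C_{Y'}$ where $s$, as a section of $\hat V(A)$, takes values in $Z$. The fibre of $\mathcal Z$ over $y_0$ is supported on $B_0\sqcup A$, so $\mathcal Z$ is finite over a neighbourhood of $y_0$.

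We can therefore choose a connected \'etale neighbourhood $Y$ of $y_0$ with the following properties.
\begin{enumerate}
\item Over $Y$ we have $\mathcal Z\cup A=B\sqcup B'$, where $B$ and $B'$ are finite over $Y$ and consist of smooth unmarked points, the fibre of $B$ over $y_0$ is supported on $B_0$, and $A\subseteq B'$.
\item The fibres of $B$, as a subscheme of $\mathcal Z$, have length at most $\beta\cdot H$.
\item Let $Y_\cQ\subseteq Y$ be the derived zero locus of the polar part of $s$, which is a section of $\pi_*(\hat V(A)|_A)$. Over $Y_\cQ$, the section $s$ of $\hat V$ is non-degenerate along $B'$.
\end{enumerate}
Property (2) holds at $y_0$, because on each component of $\hat C_0$ some monomial of degree $H$ in $s_0$ is non-zero. Property (3) holds at $y_0$ by the choice of $A$. Both are open conditions.
\end{construction}

The derived scheme $Y_\cQ$ is \'etale over $\bbV(R\pi_*\hat V)\times_{\fB^\circ}S$. So we have a smooth morphism $Y_\cQ\to\bbR\cQ$ sending $y_0$ to $q$, and all the basepoints of this family lie on $B$.

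Since $\hat V(A)$ is globally generated, evaluation $\hat C_Y\to\hat V(A)$ is smooth. Hence $B$ has codimension at least two in $\hat C_Y$, and the complement $Y^\circ\subseteq Y$ of its image is open and \emph{dense}.

\subsection{Resolving the basepoints}

\begin{definition}
A \emph{resolution} of a morphism $y\colon S'\to Y$ consists of
\begin{enumerate}
\item a family $(C,P)\in\fB(S')$ with an isomorphism from its contraction to $y^*(\hat C,\hat P)$, such that all attaching points lie on $B$;
\item a section $s^+$ of $V(A)$ on $C$ which agrees with $s$ on $U$ and is non-degenerate along $\kappa^{-1}(B)$.
\end{enumerate}
\end{definition}

A morphism to $Y^\circ$ has exactly one resolution, namely $y^*(\hat C,\hat P,s)$.

\begin{lemma}\label{lem:valuative}
Let $R$ be a discrete valuation ring with fraction field $K$, and let $y\colon\Spec R\to Y$. After a finite extension of $R$, every resolution of $y|_K$ extends to a resolution of $y$, and the extension is unique up to unique isomorphism.
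\end{lemma}

\begin{proof}
Work over $R$, and put $\Omega=\hat C\setminus B'$ and $\Omega'=\hat C\setminus B$. These open sets cover $\hat C$, and $s$ defines a morphism $\Omega\cap\Omega'\to X$.

Let $(C_K,P_K,s^+)$ be a resolution over $K$. The section $s^+$ defines a morphism $\kappa^{-1}(\Omega_K)\to X$. Only finitely many smooth points are missing, so it extends to $f\colon C_K\to X$. By (b), the map $(\kappa,f)\colon C_K\to\hat C_K\times X$ is stable. Embed $\hat C$ in a projective space over $R$. By properness of the moduli of stable maps, after a finite extension of $R$ there is a unique stable extension
\[
(\kappa^\sharp,f)\colon C^\sharp\to\hat C\times X .
\]

The stabilisation of the map $\kappa^\sharp$ is the identity of $\hat C$ over $K$, and hence over $R$ by separatedness. So the non-trivial fibres of $\kappa^\sharp$ are trees of rational curves with at most two special points, counting markings and points where the tree meets the rest of the curve. Over a smooth unmarked point there is only one special point. Over $\Omega\cap\Omega'$ the map $f$ factors through $\kappa^\sharp$, because it does so over $K$. A tree lying over this set would be contracted by $f$ too, contradicting stability. Thus $\kappa^\sharp$ is an isomorphism over $\Omega\cap\Omega'$.

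Glue $(\kappa^\sharp)^{-1}(\Omega)$ and $\Omega'$ along $\Omega\cap\Omega'$ to obtain a prestable curve $C$ over $R$. Define $(P,s^+)$ to be the pair corresponding to $f$ on the first open set and $(\hat P,s)$ on the second. The non-trivial fibres of $C\to\hat C$ lie over $B$. They are the tails of $C$, and they satisfy (b) by stability.

The contraction of $P$ is identified with $\hat P$ over $\Omega'$ and over $K$. The complement of these open sets consists of finitely many regular closed points of the surface $\hat C$, so the identification extends. This gives (a), and $s^+=s$ on $U$ by density. Condition (c) follows from Lemma \ref{lem:length} and Construction \ref{constr:chart}(2). We have constructed a resolution of $y$.

Given any extension of the resolution, glue its part over $\Omega$ to $(\kappa^\sharp)^{-1}(\Omega')$. The result is a stable extension of $(\kappa,f)$, so it is uniquely isomorphic to $C^\sharp$. Over $\Omega$ this identifies the curves and the maps to $X$, hence the torsors and sections. Over $\Omega'$ every resolution equals $(\hat C,\hat P,s)$. This proves uniqueness.
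\end{proof}

\subsection{Proof of surjectivity}

\begin{theorem}\label{thm:surj}
The morphism $c_X$ is surjective for every smooth projective toric variety $X$.
\end{theorem}

\begin{proof}
Since $c_X$ is proper, it suffices to lift a closed point $q$. Take a chart $Y$ at $q$. As $Y^\circ$ is dense, there is a morphism $\Spec\bbC[[t]]\to Y$ sending the closed point to $y_0$ and the generic point into $Y^\circ$. The generic point has a resolution, so Lemma \ref{lem:valuative} gives a resolution $(C,P,s^+)$ of $y_0$.

The section $s^+$ equals $s_0$ on $U$, so it has no poles along $A$. It is non-degenerate over $B_0$ by definition, and elsewhere because $s_0$ is. Thus $(C,P,s^+)$ is a stable map. By Theorem \ref{thm:modular} it lies in $\Mc$, and its image is $q$.
\end{proof}

\begin{corollary}\label{cor:curves}
Let $\gamma\neq0$ be a curve class, and let $x\in X$ lie on $D_\rho$ for every $\rho\in\nu(\gamma)$. Then $x$ lies on a genus zero stable map of class $\gamma$.
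\end{corollary}

\begin{proof}
Let $(x_\rho)$ be homogeneous coordinates of $x$. On $\bbP^1$, with three markings different from $0$, put $P_D=\cO((\gamma\cdot D)[0])$. Let $s_\rho$ be $x_\rho$ times the canonical rational section of $P_{D_\rho}$. It is regular, since $x_\rho=0$ for $\rho\in\nu(\gamma)$. This defines a stable quasimap $q_{\gamma,x}$. By Theorem \ref{thm:modular}, Lemma \ref{lem:length} and \eqref{eq:hatP}, the fibre $c_X^{-1}(q_{\gamma,x})$ consists of the stable maps obtained from the constant map $\bbP^1\to\{x\}$ by attaching a tail of degree $\gamma$ at $0$. This fibre is non-empty.
\end{proof}

\section{A virtual class for the contraction}\label{sec:virtual}

We shall repeatedly use the following observation: a homomorphism of coherent sheaves on a curve which is an isomorphism on a dense open set is surjective on $H^1$.

\subsection{Restriction to the thickened tails}

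On the universal curve over $\fB$, put
\[
V'=V(-\Theta_H),\qquad \cK=\Cone(V'\to V).
\]
Then $\chi(V')=\chi(V)$. By \eqref{eq:degTheta} and the choice of $H$, the summands of $V'$ have non-negative degree on every component of every tail. Hence $R^1\kappa_*V'=0$, and $\kappa_*V'$ commutes with base change.

Let $\bbR\fK=\bbV(R\pi_*\cK)$, a quasi-smooth derived Artin stack, and let $\fK$ be its truncation. The morphism $V\to\cK$ induces
\[
u\colon\bbR\M\to\bbR\fK .
\]
It is quasi-smooth with relative tangent complex $R\pi_*V'$. Informally, $u$ restricts a map to a thickening of its tails.

The complex $\cK$ is supported on the tails, so $\bbR\fK\to\fB$ is an isomorphism over $\fB^\circ$. Let $\fK^\main\subseteq\fK$ be the closure of $\fB^\circ$, with its reduced structure.

\begin{lemma}\label{lem:unobstructed}
Over the open substack of $\fB$ where $H^1(T,V|_T)=0$ for every tail $T$, the stack $\bbR\fK$ is smooth over $\fB$ and coincides with $\fK^\main$.
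\end{lemma}

\begin{proof}
On a single curve, $H^1(\cK)$ is the cokernel of $H^1(V')\to H^1(V)$. By the observation above and the Leray sequence for $\kappa$, this cokernel is $H^0(R^1\kappa_*V)=\bigoplus_TH^1(T,V|_T)$. Where it vanishes, $\bbR\fK\to\fB$ is smooth, so the preimage of $\fB^\circ$ is dense.
\end{proof}

Let $W$ be a smooth connected stack with a projective morphism $W\to\fK$. Put
\[
\cM_W=\bbR\M\times_{\bbR\fK}W,
\]
and let $p_W$ be the projection to $\bbR\M$. Then $\cM_W$ is a proper quasi-smooth derived Deligne--Mumford stack, and $[\cM_W]^\vir=u^![W]$.

Concretely, $W\to\fK$ gives a morphism $\cO\to\cK$ on $C_W$. The fibre product $\cE=V\times_\cK\cO$ is an extension
\[
0\to V'\to\cE\to\cO\to0
\]
with a homomorphism $\cE\to V$ extending $V'\to V$. The stack $\cM_W$ is open in the derived stack of splittings of $\cE$. It is the locus where the induced section of $V$ is everywhere non-degenerate.

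\subsection{Quasi-smooth contractions}\label{subsec:fW}

Suppose in addition that $\hat C_W$ has sections $x_1,\dots,x_k$, with $k\geq0$, which over a dense open substack are the attaching points of the distinct tails $T_1,\dots,T_k$, and that there are no other tails there. Since the set of attaching points is closed, the $x_i$ are attaching points in every fibre. Let $\beta_i$ be the degree of the generic $T_i$. Let $\nu_i$ be the set of rays $\rho$ such that every section of $P_{D_\rho}$ on the geometric generic $T_i$ vanishes at $x_i$.

Let $\fB_k$ be the smooth stack of objects $(\hat C,\hat P)\in\fB^\circ$ together with $k$ smooth unmarked points $x_i$, which may coincide. On its universal curve put
\[
P^\flat_D=\hat P_D\Big(-\sum_i(\beta_i\cdot D)x_i\Big),\qquad
V^\flat=\bigoplus_\rho P^\flat_{D_\rho}\Big(-\sum_{i\,:\,\rho\in\nu_i}x_i\Big).
\]
Let $\bbR\cQ_W\subseteq\bbV(R\pi_*V^\flat)$ be the open substack where the induced section of $\bigoplus_\rho P^\flat_{D_\rho}$ is non-degenerate at nodes, markings and generic points. It is quasi-smooth of virtual dimension $d-e_W$, where
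\begin{equation}\label{eq:eW}
e_W=\sum_{i=1}^k\big(-K_X\cdot\beta_i+|\nu_i|-1\big).
\end{equation}
Its truncation $\cQ_W$ is closed in the stack of stable quasimaps of class $\beta-\sum\beta_i$ with $k$ additional light markings. That stack is proper and Deligne--Mumford \cite{CKM,CK16}, hence so is $\cQ_W$.

Define $b\colon\cQ_W\to\cQ_\bbP$ by multiplying $\mathbf F_a(s)$ by the canonical section of $\cO(\sum_i(\beta_i\cdot H_a)x_i)$ and forgetting the $x_i$. For $k=0$ we have $\bbR\cQ_W=\bbR\cQ$ and $b=\bar\iota$.

\begin{proposition}\label{prop:fW}
There is a proper quasi-smooth morphism $f_W\colon\cM_W\to\bbR\cQ_W$ over $W\to\fB_k$ which does not change the section on $U$. On truncations, $b\circ f_W=c\circ p_W$.
\end{proposition}

\begin{proof}
We first claim that the identification $V|_U=V^\flat|_U$ extends to a homomorphism $\kappa_*V\to V^\flat$ on $\hat C_W$. Let $W^\circ\subseteq W$ be a dense open substack over which the dual graph and the sets $\nu_i$ are constant. Over $W^\circ$ we have $P^\flat=P|_{\hat C}$ by \eqref{eq:hatP}. Restriction of sections from $C$ to $\hat C$ gives the extension there, by the definition of $\nu_i$. The complement of $U\cup\hat C_{W^\circ}$ has codimension at least two and lies in the smooth locus of $\hat C_W$. As $V^\flat$ is locally free, the claim follows.

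Composing, we obtain $\kappa_*\cE\to V^\flat$. Since $R^1\kappa_*\cE=0$, this induces $R\pi_*\cE\to R\pi_*V^\flat$, and so a morphism $\cM_W\to\bbV(R\pi_*V^\flat)$. It does not change the section on $U$, so it lands in $\bbR\cQ_W$. Call it $f_W$. It is proper because its source is proper and its target is separated. The families $b\circ f_W$ and $c\circ p_W$ have the same curve and line bundles, and their sections agree on $U$. So they are equal.

Finally, factor $f_W$ as
\[
\cM_W\to\bbR\cQ_W\times_{\fB_k}W\to\bbR\cQ_W .
\]
The second morphism is a base change of a morphism between smooth stacks, so it is quasi-smooth. The relative tangent complex of the first is the fibre of $R\pi_*(\kappa_*V')\to R\pi_*V^\flat$. On each curve, $\kappa_*V'\to V^\flat$ is an isomorphism over $U$, hence surjective on $H^1$. The fibre therefore has amplitude in $[0,1]$, and the first morphism is quasi-smooth too.
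\end{proof}

\subsection{The main component}

Let $W\to\fK^\main$ be a projective resolution of singularities which is an isomorphism over $\fB^\circ$. Here $k=0$. We define
\[
\Mt=\cM_W,\qquad \tilde c=f_W\colon\Mt\to\bbR\cQ .
\]
By Theorem \ref{thm:modular}, the truncation of $p_W$ factors through a projective morphism $p$ to $\Mc$, and $\tilde c$ lifts $c_X\circ p$. The morphism $p$ is an isomorphism over the maps without tails.

\begin{theorem}\label{thm:local}
Let $Y$ be a chart as in Construction \ref{constr:chart}, with $A$ sufficiently large. There are a smooth Deligne--Mumford stack $\widetilde Y$ and a proper birational morphism $\mu\colon\widetilde Y\to Y$ such that
\[
\Mt\times_{\bbR\cQ}Y_\cQ\simeq\widetilde Y\times_YY_\cQ
\]
as derived stacks over $Y_\cQ$. Consequently $\tilde c$ has connected fibres and $R\tilde c_*\cO_{\Mt}=\cO_{\bbR\cQ}$.
\end{theorem}

\begin{proof}
Form $W\times_{\fB^\circ}S$ using the contraction $W\to\fB\to\fB^\circ$. Let $W_S$ be the open substack where no tail is attached on $A$. It is smooth over $W$. The bundle $V'$ is globally generated without $H^1$ on the tails, and its multidegrees are bounded. So for $A$ sufficiently large, $H^1(C,V'(A))=0$ on all of $W_S$.

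As $A$ avoids the tails, $\cK$ is also the cone of $V'(A)\to V(A)$. Put $\cE^A=V(A)\times_\cK\cO$, an extension of $\cO$ by $V'(A)$. Its splittings form an affine bundle $\widetilde Y'\to W_S$. A splitting induces a section $s^+$ of $V(A)$. Conversely, a section of $V(A)$ determines a point of $\fK$, and a point of $\widetilde Y'$ amounts to such a section together with a lift of this point to $W$.

The homomorphism $\kappa_*\cE\to\hat V$ from the proof of Proposition \ref{prop:fW} extends to $\kappa_*\cE^A\to\hat V(A)$, and it induces an isomorphism $\cE^A/\cE\simeq\hat V(A)/\hat V$. We obtain a morphism $\widetilde Y'\to Y'$ compatible with polar parts. Its derived base change to $\bbV(R\pi_*\hat V)\times_{\fB^\circ}S$ is therefore the derived stack of splittings of $\cE$ over $W_S$.

Let $\widetilde Y\subseteq\widetilde Y'\times_{Y'}Y$ be the open substack where no tail is attached on $B'$ and $s^+$ is non-degenerate along $\kappa^{-1}(B)$. It is smooth and of finite type. By Lemma \ref{lem:length}, its attaching points lie on $B$. Over $Y_\cQ$ all basepoints lie on $B$, so by the same lemma the open conditions defining $\widetilde Y$ say exactly that $s^+$ is a stable map. This proves the stated isomorphism.

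A point of $\widetilde Y$ over $y$ is a resolution of $y$ together with a lift to $W$ of the associated point of $\fK$. The morphism $W\to\fK$ is representable and proper, and resolutions have finite automorphism groups by (b). So $\widetilde Y$ is Deligne--Mumford, and the projection $\mu$ is proper by Lemma \ref{lem:valuative} and the valuative criterion. The locus without tails is dense in $\widetilde Y$, since $\widetilde Y\to W$ is smooth. It is the preimage of $Y^\circ$, and it maps isomorphically onto $Y^\circ$. Hence $\mu$ is birational.

The coarse space of $\widetilde Y$ has quotient singularities, which are rational, and $Y$ is smooth. Thus $R\mu_*\cO=\cO$, and $\mu$ has connected fibres. The last assertion follows by derived base change, since the $Y_\cQ$ cover $\bbR\cQ$.
\end{proof}

\begin{theorem}\label{thm:push}
The class $[\Mc]^\vir:=p_*[\Mt]^\vir\in A_d(\Mc)$ depends neither on $W$ nor on $H$, and $c_{X*}[\Mc]^\vir=[\cQ]^\vir$.
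\end{theorem}

\begin{proof}
Let $N\subseteq\cQ$ be an integral closed substack. The morphism $\tilde c$ has relative virtual dimension zero, so $\tilde c_*\tilde c^![N]=m[N]$ in $A_{\dim N}(N)$ for some $m\in\bbQ$. We can compute $m$ after pull-back to a chart $Y_\cQ$ meeting $N$, where $\tilde c^!$ becomes $\mu^!$. For a subvariety $N'\subseteq Y$, the projection formula \cite[Proposition 8.1.1]{Fulton} gives
\[
\mu_*\mu^![N']=\mu_*[\widetilde Y]\cdot[N']=[N']\quad\text{in }A_*(N').
\]
So $m=1$. Therefore $\tilde c_*[\Mt]^\vir=\tilde c_*\tilde c^![\cQ]^\vir=[\cQ]^\vir$.

The stack $\Mt$ surjects onto $u^{-1}(\fK^\main)$, so this closed subset lies in $\Mc$. Since $u^!$ commutes with projective push-forward,
\begin{equation}\label{eq:mainclass}
[\Mc]^\vir=u^![\fK^\main].
\end{equation}
This does not involve $W$.

For independence of $H$ it is enough to compare $H$ with $H'$ when $H'-H$ is ample. We work over the intersection of the two stacks $\fB$, which contains the image of $\M$. The homomorphism $V(-\Theta_{H'})\to V(-\Theta_H)$ is surjective on $H^1$, as one sees after applying $\kappa_*$. So the induced morphism $\bbR\fK_{H'}\to\bbR\fK_H$ is smooth, and it is compatible with $u$. The base change of a resolution of $\fK^\main_H$ is then a resolution of $\fK^\main_{H'}$, and the two resolutions give the same $\Mt$.
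\end{proof}

\section{Comparison with the Gromov--Witten class}\label{sec:compare}

\subsection{The boundary contribution}

\begin{proposition}\label{prop:decomp}
The class $\Delta=[\M]^\vir-j_*[\Mc]^\vir$ is a rational linear combination of $d$-dimensional classes
\[
p_{W*}\big(\alpha\cap[\cM_W]^\vir\big),
\]
where $W$ is as in Section \ref{subsec:fW} with $k\geq1$, and $\alpha$ is a Chern class of a vector bundle on $W$. Every map $f$ in the image of these $p_W$ has a tail $T$ with $H^1(T,f^*T_X)\neq0$.
\end{proposition}

\begin{proof}
Choose an exact sequence of vector bundles $0\to\cN'\to\cN\to\cO\to0$ on the universal curve over $\fB$, with $\cN$ sufficiently negative on the fibres. Tensor it with $V'$ and with $V$, and apply $R^1\pi_*$. This represents $R\pi_*V'\to R\pi_*V$ by a chain map
\[
\phi\colon[F_0'\xrightarrow{\ \partial'\ }F_1']\longrightarrow[F_0\xrightarrow{\ \partial\ }F_1]
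\]
of complexes of vector bundles on $\fB$. Let $\fH=[(F_0\oplus F_1')/F_0']$, where $F_0'$ acts by translation through $(\phi,\partial')$. This is a smooth stack, and $\bbR\fK$ is the derived zero locus of the section $(v,w)\mapsto\partial v-\phi w$ of $F_1$ on $\fH$.

The morphism $F_0\to\fH$ given by $v\mapsto(v,0)$ is a representable morphism of smooth stacks. It pulls this section back to $\partial$, whose derived zero locus is $\bbV(R\pi_*V)$, and it induces $u$. Let $\fC\subseteq F_1|_\fK$ be the normal cone of $\fK$ in $\fH$. Since Gysin maps commute,
\[
[\M]^\vir=u^!\,0^!_{F_1}[\fC].
\]

Over the open substack in Lemma \ref{lem:unobstructed}, the section is transverse and $\fC=F_1|_{\fK^\main}$. Hence
\[
[\fC]=[F_1|_{\fK^\main}]+\sum_l m_l[\fC_l],
\]
where the $\fC_l$ are integral cones lying over the complement of that open substack. By \eqref{eq:mainclass}, the first term contributes $j_*[\Mc]^\vir$.

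Let $\overline\fC_l\subseteq\bbP(F_1\oplus\cO)$ be the projective completion of $\fC_l$, and let $\alpha$ be the top Chern class of the universal quotient bundle. Then $0^!_{F_1}[\fC_l]$ is the push-forward to $\fK$ of $\alpha\cap[\overline\fC_l]$ \cite[Proposition 3.3]{Fulton}. The generic curve over $\overline\fC_l$ has $k\geq1$ tails. Over a dense open substack, the orderings of their attaching points form a finite \'etale cover inside the $k$-fold fibre product of $\hat C$. Take an irreducible component of its closure, and let $W$ be a projective resolution of it.

Then $W$ is as in Section \ref{subsec:fW}, and $W\to\overline\fC_l$ is projective, surjective and generically finite. So $u^!0^!_{F_1}[\fC_l]$ is a rational multiple of $p_{W*}(\alpha\cap u^![W])$, as required. Finally, for a stable map $f$ the Euler sequence gives $H^1(T,V|_T)=H^1(T,f^*T_X)$ for each tail $T$.
\end{proof}

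\subsection{Vanishing after contraction}

A Fano variety satisfies \eqref{eq:star}. Indeed, the only case to exclude is $-K_X\cdot\gamma=1$ with $\nu(\gamma)=\emptyset$. The relation $\sum_\rho(\gamma\cdot D_\rho)u_\rho=0$ would then say that one $u_\rho$ is zero. Note also that \eqref{eq:star} forces $-K_X$ to be nef, as we see by taking multiples of $\gamma$.

\begin{theorem}\label{thm:compare}
The following are equivalent:
\begin{enumerate}
\item $X$ satisfies \eqref{eq:star};
\item $c_*\Delta=0$ in $A_*(\cQ_\bbP)$ for all $g,n,\beta$;
\item $c_*[\M]^\vir=\bar\iota_*[\cQ]^\vir$ in $A_*(\cQ_\bbP)$ for all $g,n,\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $c\circ j=\bar\iota\circ c_X$, Theorem \ref{thm:push} shows that (2) and (3) are equivalent.

Assume (1), and consider a term of Proposition \ref{prop:decomp}. In the geometric generic tail $T_i$, let $C'$ be a component of non-zero degree closest to $x_i$. If $\rho\in\nu(\beta_{C'})$, every section of $P_{D_\rho}$ on $T_i$ vanishes on $C'$. It then vanishes along the chain of degree zero components joining $C'$ to $x_i$. Thus $\nu(\beta_{C'})\subseteq\nu_i$. As $-K_X$ is nef,
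\[
-K_X\cdot\beta_i+|\nu_i|\geq-K_X\cdot\beta_{C'}+|\nu(\beta_{C'})|\geq2 .
\]
By \eqref{eq:eW}, we get $e_W\geq k\geq1$.

Proposition \ref{prop:fW} gives $[\cM_W]^\vir=f_W^![\cQ_W]^\vir$. Write $[\cQ_W]^\vir$ as a combination of integral substacks $N$ of dimension $d-e_W<d$. Each class $f_{W*}(\alpha\cap f_W^![N])$ comes from $A_d(N)=0$. Hence
\[
c_*p_{W*}\big(\alpha\cap[\cM_W]^\vir\big)=b_*f_{W*}\big(\alpha\cap[\cM_W]^\vir\big)=0 .
\]
This proves (2).

Now suppose that (1) fails. Then \eqref{eq:star} fails for some $\gamma$ such that $\nu(\gamma)$ spans a cone of $\Sigma$. Indeed, if $-K_X$ is nef, any class violating \eqref{eq:star} has $|\nu(\gamma)|\leq1$. If not, take a large multiple of an irreducible curve of negative anticanonical degree.

The coefficients of the $I$-function of $X$ are \cite{Givental,CK10}
\[
I_\gamma(z)=\prod_\rho\frac{\prod_{m\leq0}(D_\rho+mz)}{\prod_{m\leq\gamma\cdot D_\rho}(D_\rho+mz)} .
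\]
When $\nu(\gamma)$ spans a cone, the highest term in $z$ is a non-zero multiple of
\[
z^{K_X\cdot\gamma-|\nu(\gamma)|}\prod_{\rho\in\nu(\gamma)}D_\rho\neq0 .
\]
So the polynomial part $M_\gamma(z)$ of $zI_\gamma(z)$ is non-zero for some $\gamma\neq0$. Choose such a $\gamma$ with $\gamma\cdot H$ minimal, and let $\theta z^a$ be the leading term of $M_\gamma$.

By \cite[Corollary 1.11.3]{Zhou}, the genus zero quasimap potential is obtained from the Gromov--Witten descendant potential by the substitution $\mathbf t(z)\mapsto\mathbf t(z)+\sum_{\gamma'\neq0}q^{\gamma'}M_{\gamma'}(-z)$, up to terms of degree at most one in $\mathbf t$. By minimality of $\gamma$, for any $\delta\in H^*(X,\bbQ)$ we obtain
\begin{align*}
\langle\delta,1,\dots,1\rangle^{\cQ}_{0,a+2,\gamma}-\langle\delta,1,\dots,1\rangle^{\mathrm{GW}}_{0,a+2,\gamma}
&=\langle\delta,1,\dots,1,M_\gamma(-\psi)\rangle^{\mathrm{GW}}_{0,a+3,0}\\
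&=(-1)^a\int_X\delta\,\theta .
\end{align*}
This is non-zero for a suitable $\delta$. The cohomology of $X$ is generated by divisors and $\iota$ is epic, so $\delta$ is pulled back from $\bbP$. Hence (3) fails.
\end{proof}

\subsection{Examples}

\begin{example}[$\Delta\neq0$ for a Fano surface]\label{ex:F1}
Let $X$ be the blow-up of $\bbP^2$ at a point, with exceptional curve $E$ and ruling of fibre class $F$. Take $g=0$, $n=2$ and $\beta=2F+2E$, so that $d=7$. We use the configuration of \cite[Example 5.2.2]{CR}. Let $\Lambda\subset\M$ be the locus of maps from a curve with two components, where
\begin{itemize}
\item the first component carries both markings and is a double cover of a fibre, unramified at the node;
\item the second component is a double cover of $E$.
\end{itemize}
These maps violate \eqref{eq:order} for the divisor $E$, since $1+2E\cdot E<0$. So $\Lambda$ is disjoint from $\Mc$. Maps near $\Lambda$ also lie outside $\Mc$, so they still have a tail. The node therefore persists, and $\Lambda$ is open in $\M$.

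The fibre, its double cover, the markings and the double cover of $E$ contribute $1$, $2$, $2$ and $2$ parameters. So $\Lambda$ has the expected dimension $7$, and $[\M]^\vir|_\Lambda=[\Lambda]\neq0$. Hence $[\M]^\vir$ is not in the image of $j_*\colon A_*(\Mc)\to A_*(\M)$.
\end{example}

\begin{example}[A disconnected fibre of $c_X$]\label{ex:disconnected}
Let $X$ be the smooth toric surface with the sixteen rays
\[
(\pm1,0),\quad(0,\pm1),\quad(\pm1,\pm1),\quad(\pm2,\pm1),\quad(\pm1,\pm2).
\]
List them cyclically as $u_i$, with $i$ taken modulo $16$. Every non-zero $m\in\bbZ^2$ satisfies $\langle m,u_i\rangle\geq2$ for at least two rays. Let $\gamma=\sum h_iD_i$ be ample with all $h_i\geq17$, and let $x\in D_1$ be general. Consider the fibre $\Phi=c_X^{-1}(q_{\gamma,x})$ from the proof of Corollary \ref{cor:curves}, which parametrises tails of degree $\gamma$ attached at $x$.

Choose an analytic neighbourhood of the boundary cycle $\partial X$ which retracts onto it. Its universal cover contains an infinite chain of curves $\widetilde D_i$, $i\in\bbZ$, whose classes form a basis of $H_2$. A genus zero map to the neighbourhood lifts to the cover. It thus has a \emph{lifted degree} $(d_i)_{i\in\bbZ}$, defined up to shifts by multiples of $16$ and locally constant in families.

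Let $\mathbf d=(d_i)$ be supported on $1\leq i\leq16\cdot17$, with $d_{17r}=h_r-16$ for $1\leq r\leq16$ and all other entries in this range equal to $1$. Let $\Phi_0\subseteq\Phi$ be the closed set of tails mapping into $\partial X$ with lifted degree $\mathbf d$. A chain of covers of the $D_i$ shows that $\Phi_0\neq\emptyset$. A chain of sixteen covers of degrees $h_i$ shows that $\Phi_0\neq\Phi$.

We claim that $\Phi_0$ is open. Otherwise a point of $\Phi_0$ is the limit of a one-parameter family of tails having a non-constant component which does not map into $\partial X$. The lifted degree $\mathbf d'$ of this component is non-zero and satisfies $0\leq d_i'\leq d_i$. Its intersection number with each $\widetilde D_i$ is non-negative, that is,
\[
d'_{i-1}+d'_{i+1}\geq b_id'_i,\qquad\text{where }u_{i-1}+u_{i+1}=b_iu_i .
\]
Let $a+1$ be the first index where $\mathbf d'$ is non-zero. Put $w_i=\langle m,u_i\rangle$, with $m$ chosen so that $w_a=0$ and $w_{a+1}=1$. Then $w_i>0$ for $a<i<a+8$. The quantity $d'_{i+1}w_i-d'_iw_{i+1}$ vanishes for $i=a$, and it is non-decreasing for $a\leq i<a+8$ by the inequality above. So $d'_i/w_i$ is non-decreasing for $a<i<a+8$, and $d_i\geq d'_i\geq w_i$ in this range.

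Two of these seven consecutive indices have $w_i\geq2$. But $d_i\geq2$ only for multiples of $17$, a contradiction. Hence $\Phi$ is disconnected.
\end{example}

\end{document}
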